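# Radius equals cost: short proofs for min-sum clustering with k clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee, Bartal, Gottlieb and Hovav showed that Min-Sum-Diameters can be solved in time $n^{O(k)}$. They also gave deterministic approximation schemes for it and for Min-Sum-Radii in doubling metrics. We give short, self-contained proofs. Both results on diameters follow from a three-line lemma: around every point there is a ball that is a union of clusters and whose radius equals their total cost. The lemma also gives a deterministic $(1+\varepsilon)$-approximation for Min-Sum-Diameters in time $O(1/\varepsilon)^k n^2$ in every metric. The best previous deterministic bound was $O(k/\varepsilon)^k n^{O(1)}$.

## 1. Results and prior work

Let $X$ be an $n$-point metric space, with distances $|xy|$ and closed balls $B(x,r)$. Put $\operatorname{diam}\varnothing=0$.

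- **Min-Sum-Diameters (MSD):** partition $X$ into at most $k$ clusters, minimizing the sum of their diameters.
- **Min-Sum-Radii (MSR):** cover $X$ by at most $k$ balls centered in $X$, minimizing the sum of their radii.

The doubling dimension $d$ is the least number such that every ball can be covered by $2^d$ balls of half the radius. We assume $1\le k<n$, since for $k\ge n$ singletons are optimal. In particular $d\ge1$. We take $0<\varepsilon\le 1/2$, and logarithms have base 2. Distance queries and arithmetic operations take unit time.

The main results of Banerjee, Bartal, Gottlieb and Hovav [1] are the following deterministic algorithms.

**(A)** MSD can be solved exactly in time $n^{O(k)}$ [1, Theorem 3].

**(B)** MSD and MSR can be $(1+\varepsilon)$-approximated in time $\min\{O(kn),\,2^{O(d)}n\log n\}+(1/\varepsilon)^{O(kd)}$ [1, Theorems 9 and 10].

### Known proofs

Behsaz and Salavatipour [3] solved MSD in time $n^{O(k^2)}$ by guessing witness points for each pair of clusters. The proof of (A) in [1] orders the clusters by diameter and shows that each needs only four witnesses. The proof of (B) for MSD adds a decomposition theorem from [2], a procedure that repairs overlapping clusters, and seven further lemmas.

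The simplest previous proof of (A) that I know is due to Grandoni, Gupta and Yadav [4], and gives time $n^{k+O(1)}$. Their method projects the clusters to intervals, using distance from one end of a diameter, and finds a gap by comparing lengths. It recurses on both sides of the gap and combines the answers over all ways of sharing out the clusters.

They also approximate MSD in any metric, in randomized time $O(1/\varepsilon)^k n^{O(1)}$ or deterministic time $O(k/\varepsilon)^k n^{O(1)}$. Because of the factor $k^k$, their deterministic bound does not yield (B).

### What is proved here

All our algorithms are deterministic.

**Theorem 1.** MSD can be solved exactly in time $O(n^{k+1})$.

**Theorem 2.** MSD can be $(1+\varepsilon)$-approximated in time $O(1/\varepsilon)^k\,n^2$ in every metric.

**Theorem 3.** MSD and MSR can be $(1+\varepsilon)$-approximated in time
$$O(kn)+2^{O(d)}n\log(1/\varepsilon)+(1/\varepsilon)^{O(kd)}.$$
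For MSD the last term can be replaced by $O(1/\varepsilon)^k(k/\varepsilon)^{O(d)}$.

Theorem 1 gives (A). Theorem 3 gives the $2^{O(d)}n\log n$ form of (B), because
$$kn\le n\log n+k2^k \qquad\text{and}\qquad n\log(1/\varepsilon)\le n\log n+\varepsilon^{-2}.$$
It gives the $O(kn)$ form with a constant depending on $d$ and $\varepsilon$. The appendix shows that for MSD this dependence is unavoidable. I do not prove the corresponding lower bound for MSR. The outlier, fair-center and $\alpha$-power variants in [1], and its hardness results, are not treated here.

### What is new

The idea of cutting with a ball around one end of a diameter comes from [4]. Recursive partitioning by balls was used earlier for MSR [5], and [4] also grows balls by the radii of optimal clusters in its MSR algorithm. The new ingredient is the exact identity in Lemma 4, which says *where* a safe cut lies.

For (A), the identity replaces the projection and the length estimate. A plain enumeration of $k-1$ points replaces the subproblems, the sharing out of clusters and the combination step. The running time matches that of [4]. Their argument is already short, so the gain here is modest.

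For (B), the gain is large. The identity shows that the cluster diameters are all one needs to guess. The witnesses, the repair procedure, the decomposition theorem and the dynamic program of [1] all disappear. Theorem 2 and the improved MSD bound in Theorem 3 are, to my knowledge, new.

## 2. The lemma

For numbers $t_1,\dots,t_m$ and $J\subseteq[m]$, write $t(J)=\sum_{j\in J}t_j$.

**Lemma 4 (radius equals cost).** Let $S=C_1\cup\dots\cup C_m$, let $t_i\ge\operatorname{diam}C_i$ for each $i$, and let $x\in S$. Then some $J\subseteq[m]$ satisfies
$$S\cap B\bigl(x,t(J)\bigr)=\bigcup_{j\in J}C_j .$$

*Proof.* Take a maximal $J$ for which "$\supseteq$" holds; the empty set qualifies. If some $C_i$ with $i\notin J$ met the ball, the triangle inequality would give $C_i\subseteq B(x,t(J)+t_i)$. Then $J\cup\{i\}$ would also qualify, a contradiction. ∎

Number the points of $X$. The *pole* of a nonempty set $S$ is the first $x\in S$ with $\max_{y\in S}|xy|=\operatorname{diam}S$.

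## 3. The exact algorithm

To *cut* a partition of $X$ at a point $p$, let $S$ be the part containing $p$ and let $x$ be its pole. Replace $S$ by $S\cap B(x,|xp|)$ and the rest of $S$, discarding the rest if it is empty.

> **Algorithm.** Starting from $\{X\}$, try every sequence of at most $k-1$ cuts. Return the cheapest partition seen.

*Proof of Theorem 1.* There are at most $2n^{k-1}$ sequences, and each yields at most $k$ parts. Making one more cut and evaluating the result takes time $O(n^2)$. This gives the time bound.

Fix an optimal clustering. Starting from $\{X\}$, make cuts that create a new part but split no cluster, for as long as possible. Every part is a union of clusters, so at most $k-1$ cuts are made. Hence the algorithm sees the final partition.

Let $S$ be a final part and $x$ its pole. Apply Lemma 4 to the clusters in $S$, with $t_i=\operatorname{diam}C_i$. The set $S\cap B(x,t(J))$ contains $x$ and is a union of clusters. It must be all of $S$, since otherwise we could cut again at its farthest point from $x$. As $x$ is the pole,
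$$\operatorname{diam}S\le t(J)\le\sum_{C_i\subseteq S}\operatorname{diam}C_i .$$
Summing over the parts shows that the final partition is optimal. ∎

This completes the proof of (A).

*Remark.* The argument applies to every clustering with at most $k$ clusters: the algorithm sees a coarsening of it that costs no more. So, by discarding infeasible partitions, it also solves MSD under any constraint preserved by merging clusters. This recovers the exact algorithms of [1] for mergeable and fair MSD.

## 4. Approximation in every metric

### From diameters to a clustering

The following procedure takes a set and a list of nonnegative numbers.

> **Split$(S;t_1,\dots,t_m)$.** If $S=\varnothing$, return no parts. Otherwise let $x$ be the pole of $S$, and put $S_j=S\cap B(x,t_1+\dots+t_j)$. Return the cheapest among $\{S\}$ and the partitions
> $$\mathrm{Split}(S_j;t_1,\dots,t_j)\ \cup\ \mathrm{Split}(S\setminus S_j;t_{j+1},\dots,t_m),\qquad 1\le j<m.$$

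It returns a partition of $S$ into at most $m$ parts. The maximum number of calls satisfies $a_m\le1+2(a_1+\dots+a_{m-1})$, so $a_m\le3^{m-1}$. The time is therefore $O(3^m|S|^2)$.

**Lemma 5.** Suppose $S$ is the disjoint union of possibly empty sets $C_1,\dots,C_m$ with $\operatorname{diam}C_i\le t_i$. Then, for some ordering of the $t_i$, Split returns a partition of cost at most $\sum_i t_i$.

*Proof.* Use induction on $m$. If $\operatorname{diam}S\le\sum_i t_i$, any ordering works. This includes the case $m=1$.

Otherwise apply Lemma 4 at the pole $x$. The ball contains $x$ and misses the point of $S$ farthest from $x$, so $\varnothing\ne J\ne[m]$. List the numbers indexed by $J$ first and the others afterwards. Order each group by the induction hypothesis, applied to the union of its sets $C_i$. For $j=|J|$, the sets $S_j$ and $S\setminus S_j$ are exactly these two unions. So this candidate costs at most $t(J)+t([m]\setminus J)$. ∎

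### Guessing the diameters

We use farthest-first traversal [6] and standard rounding. The same setup will serve for MSR.

Choose any point $z_1$, and let $z_{i+1}$ be a point farthest from $\{z_1,\dots,z_i\}$. Let $\rho>0$ be the distance from $z_{k+1}$ to $\{z_1,\dots,z_k\}$. This takes time $O(kn)$.

The balls $B(z_i,\rho)$ with $i\le k$ cover $X$. The points $z_1,\dots,z_{k+1}$ are pairwise at least $\rho$ apart, and two of them share an optimal cluster or ball. Hence, for either problem,
$$\rho/2\le\mathrm{OPT}\le2k\rho .$$
So one of the values $T=2^i\rho$, with $0\le i\le\lceil\log 2k\rceil$, satisfies $\mathrm{OPT}\le T\le2\,\mathrm{OPT}$. Call such a value *correct*.

A *profile* for $T$ is a $k$-tuple of nonnegative integer multiples of $\varepsilon T/k$ whose sum is at most $(1+2\varepsilon)T$. The number of profiles for one $T$ is
$$\binom{\lfloor k/\varepsilon\rfloor+3k}{k}\le\bigl(e(1/\varepsilon+3)\bigr)^k .$$
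Over all values of $T$ there are thus $O(1/\varepsilon)^k$ profiles.

*Proof of Theorem 2.* Run Split on $X$ with every profile, and keep the cheapest result. This takes time $O(1/\varepsilon)^kn^2$.

For a correct $T$, round the optimal diameters up to multiples of $\varepsilon T/k$, padding with empty clusters if necessary. Their sum is at most $\mathrm{OPT}+\varepsilon T\le(1+2\varepsilon)\mathrm{OPT}$, so every ordering of them is a profile. By Lemma 5, the result costs at most $(1+2\varepsilon)\mathrm{OPT}$. Replace $\varepsilon$ by $\varepsilon/2$. ∎

The factor $k^k$ disappears because the cut radii are not guessed independently. They are all sums of consecutive entries of one list, whose *total* is $O(k/\varepsilon)$ grid steps.

## 5. Doubling metrics

We now prove Theorem 3, using only standard net arguments. It suffices to obtain ratio $1+O(\varepsilon)$ and then rescale $\varepsilon$.

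**Greedy nets.** Let $Y$ lie in a ball of radius $r$, and let $0<s\le r$. Repeatedly choose an unassigned point of $Y$, and assign to it all unassigned points within distance $s$. We call the chosen points an *$s$-net*.

They are pairwise more than $s$ apart. The ball can be covered by $2^{d\lceil\log(2r/s)\rceil}\le(4r/s)^d$ balls of radius $s/2$, each containing at most one chosen point. So the net has at most $(4r/s)^d$ points and is found in time $O((4r/s)^d|Y|)$.

**Shrinking the input.** Assign each point to its nearest point among $z_1,\dots,z_k$. This gives $k$ cells, each within distance $r=\rho$ of its representative. Subdivide every cell using an $(r/2)$-net, whose points become the new representatives, and halve $r$. Do this $\lceil\log(k/\varepsilon)\rceil$ times.

Each round takes time $O(8^dn)$ and multiplies the number of cells by at most $8^d$. We obtain a set $N$ of $(k/\varepsilon)^{O(d)}$ representatives, with every point within $\eta=\varepsilon\rho/k$ of its own representative. Note that $k\eta\le2\varepsilon\,\mathrm{OPT}$. Since $8^d\log k\le64^d+\log^2k$, the time so far is
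$$O(kn)+2^{O(d)}n\log(1/\varepsilon).$$

**MSD.** The optimum on $N$ is at most $\mathrm{OPT}$. Apply Theorem 2 to $N$, or use singletons if $|N|\le k$. Then replace each representative by its cell. This adds at most $2k\eta\le4\varepsilon\,\mathrm{OPT}$ to the cost. The time spent on $N$ is
$$O(1/\varepsilon)^k(k/\varepsilon)^{O(d)}\le(1/\varepsilon)^{O(kd)}.$$

**MSR.** As in [1], we repeatedly guess a ball containing an uncovered point. For each profile $(t_1,\dots,t_k)$, do the following for $i=1,\dots,k$, stopping once $N$ is covered.

> Let $z$ be the first uncovered point of $N$. Compute an $\varepsilon t_i$-net of $N\cap B(z,t_i)$, taking $\{z\}$ if $t_i=0$. Branch on a point $c$ of this net, and open the ball $B(c,(1+\varepsilon)t_i)$.

Keep the cheapest family that covers $N$, and add $\eta$ to its radii so that it covers $X$. Each profile has at most $(4/\varepsilon)^{dk}$ branches, each taking time $O(k|N|^2)$. The total is $(1/\varepsilon)^{O(kd)}$.

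To bound the cost, take a correct $T$ and an optimal cover. Move each center to its representative, add $\eta\le\varepsilon T/k$ to its radius, and round the radius up to a multiple of $\varepsilon T/k$. The resulting *target* balls cover $X$. Their radii sum to at most $\mathrm{OPT}+2\varepsilon T$.

At step $i$, choose a target $B(c',t)$ containing $z$, and take $t_i=t$. Since $c'\in N\cap B(z,t)$, some net point $c$ is within $\varepsilon t$ of $c'$. The ball opened at $c$ contains the whole target, so no target is chosen twice. Thus $N$ is covered within $k$ steps, and the chosen $t_i$, padded with zeros, form a profile. The algorithm therefore tries this run, and its output costs at most
$$(1+\varepsilon)(\mathrm{OPT}+2\varepsilon T)+k\eta\le(1+9\varepsilon)\,\mathrm{OPT}. \qquad ∎$$

## Appendix: the middle term in Theorem 3 is needed

Nothing above depends on this appendix. It uses a standard lazy-adversary argument to show that the constant in the $O(kn)$ term of (B) cannot be absolute.

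**Proposition 6.** Let $m\ge2$ and $h\ge1$ be integers, and let $n\ge12mh$ be divisible by 3. Suppose a deterministic algorithm approximates MSD with $k=2$ within a factor less than $1+2^{-h}$, on all $n$-point metrics of doubling dimension at most $\log(m+2)$. Then on some such metric it makes at least $mhn/12$ distance queries.

With $d=\log(m+2)$ and $\varepsilon=2^{-h-1}$, this is $\Omega(2^dn\log(1/\varepsilon))$ queries for arbitrarily large $n$.

*Proof.* The points are $1,\dots,n$. Each will receive a word of length $h+1$. Two points whose longest common prefix has length $i\le h$ are at distance $2^{-i}$. Points $p,q$ with equal words are at distance $2^{-h-1}|p-q|/n$. This defines a metric.

*The adversary.* Initially, give the first letters $0,1,2$ to three groups of $n/3$ points. A point receives its next letter, from $\{0,\dots,m\}$, after every $m$-th query involving it, until its word is complete.

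If the current words determine a queried distance, report it. Otherwise one word has length $i\le h$ and is a prefix of the other. Report $2^{-i}$, and promise that the two letters in position $i+1$ will differ.

When a point receives letter $i+1$, all its existing promises about that letter were made while its word had length $i$. There are at most $m$ of these, so some letter differs from all letters already given to those partners in that position. Hence every promise can be kept.

*A hidden pair.* Suppose the algorithm stops after fewer than $mhn/12$ queries. Then fewer than $n/6$ words are complete. Each group has more than $n/6\ge2mh$ points with incomplete words, each involved in fewer than $mh$ queries. So we can greedily choose one such point from each group with no pair of them queried. Two of the three, $z$ and $z'$, share an output cluster.

Complete all words, keeping the promises and using a new letter $*$ in the remaining positions of $z$ and $z'$. Now raise $|zz'|$ from $1$ to $1+2^{-h}$. Every other point is at distance $1$ from one of $z,z'$ and at least $2^{-h}$ from the other, so this is still a metric. It agrees with all answers. The output costs at least $1+2^{-h}$, whereas the partition into $\{z\}$ and $X\setminus\{z\}$ costs $1$.

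*The dimension.* Consider a ball of radius $r\ge2^{-h}$, and let $i\ge0$ be least with $2^{-i}\le r$. Its points share their first $i$ letters. The next letter divides them into at most $m+2$ sets of diameter at most $r/2$. A ball of smaller radius $r$ is a subset of a line, and divides into at most $4\le m+2$ sets of diameter at most $r/2$. So the doubling dimension is at most $\log(m+2)$, contradicting the guarantee of the algorithm. ∎
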